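# Information flow within stochastic systems whose ensembles have no density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liang–Kleeman information flow has so far been computed for differentiable ensembles. We remove this restriction for diffusions of any finite dimension whose receiving component has nondegenerate additive noise. For every initial law with Gaussian tails, the flow over a short lag is the sum of Liang's expression for a mollified ensemble and a new term, closely related to Schreiber's transfer entropy. When the other components depend smoothly in law on the receiver, the flow is a weighted mean of the two measures, and the weight is the local dimension of the receiver's distribution. Densities give Liang's formula, point masses give a transfer entropy rate, and low-rank or fractal ensembles lie in between. We prove nil causality for all these ensembles, and we determine exactly which distributions of the receiver obey the classical formula. In a linear application, information flows between two variables that are statistically independent.

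---

The information flow of Liang and Kleeman [1] measures how much of the entropy change of one component of a dynamical system is due to another. Liang [2] obtained it for two-dimensional stochastic systems, and later for any finite dimension [3] and for subsystems [4]. Nonlinear estimators are now available [5,6], and Huang and Liang [7] have extended the theory to Hilbert spaces. These works assume a differentiable ensemble: a smooth density or, in [7], a Fomin differentiable measure. Many ensembles are not of this kind. A forecast may start from perturbations in a few directions, a variable may just have been measured exactly, or the initial values may lie on a fractal set. Here we compute the flow for such ensembles and find that the known formula misses a term. That term links the flow to the transfer entropy of Schreiber [8]. The two measures have been compared before [9], and Smirnov [10] placed them in a common family of causal effects. To our knowledge, it has not been noticed that the dimension of the ensemble interpolates between them.

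We first recall the construction of [2,3]. Consider the Itô system

$$d\mathbf x=F(\mathbf x)\,dt+B(\mathbf x)\,dw,\qquad \mathbf x=(x_1,x_2,x_3). \tag{1}$$

The block $x_1\in\mathbb R^m$ is the receiver and $x_2$ is the source. The block $x_3$ holds all remaining variables; it may be absent, and it may include time. Write $F_i,B_i$ for the rows belonging to $x_i$, and put $g_{ij}=B_iB_j^T$. Let $(X,Y,Z)$ be the initial state, and let $H_1(h)$ be the entropy of $x_1(h)$.

In the *frozen* system, $x_2$ keeps its initial value and the other equations are unchanged. Let $x_{1\backslash2}(h)$ be its first block when it starts from $(X,Y,Z)$. Let $\rho^h_{1\backslash2}(\cdot\,;y)$ be the density of that block when $x_2$ is held at $y$ and $(x_1,x_3)$ starts from the law of $(X,Z)$. The flow is defined by

$$H_{1\backslash2}(h)=-E\log\rho^h_{1\backslash2}\big(x_{1\backslash2}(h);Y\big),\qquad T^h=\frac{H_1(h)-H_{1\backslash2}(h)}{h},\qquad T_{2\to1}=\lim_{h\to0}T^h. \tag{2}$$

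For a smooth, compactly supported density, the result of [2–4] is

$$T_{2\to1}=-\int\rho_{2|1}\,\nabla_1\!\cdot(F_1\rho_{\backslash2})\,d\mathbf x+\frac12\int\rho_{2|1}\,\nabla_1\nabla_1\!:\!(g_{11}\rho_{\backslash2})\,d\mathbf x. \tag{3}$$

Here $\rho_{2|1}$ is the density of $Y$ given $X$, and $\rho_{\backslash2}$ is that of $(X,Z)$. The second term vanishes if $g_{11}$ does not depend on $x_2$.

Formula (3) is derived by differentiating the two entropies separately. For a singular ensemble this is impossible, since both tend to $-\infty$ as $h\to0$. Their difference still makes sense, and we shall expand it directly.

Call a function *tempered* if it is smooth and if it and each of its derivatives grow at most polynomially. We make three assumptions.

- (A1) $F$ and $B$ are tempered, $F$ grows at most linearly, and $B$ is bounded.
- (A2) $g_{11}$ is constant and positive definite.
- (A3) $E\exp\{\epsilon(|X|^2+|Y|^2+|Z|^2)\}<\infty$ for some $\epsilon>0$.

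Nothing else is required of the initial law, and the noise on $x_2,x_3$ may be degenerate, multiplicative, or correlated with that on $x_1$. We shall see later that a scalar $g_{11}$ may depend on $x_1$, but that dependence on $x_2$ can make the flow infinite.

A linear change of $x_1$ leaves $T^h$ unchanged, so we take $g_{11}=I$. Replacing each $B_j$ by the block row $\big(g_{j1},\,B_j(I-B_1^TB_1)\big)$ preserves all the $g_{ij}$, and hence the laws of both systems. We may therefore assume that $B_1=(I,0)$ and that the first $m$ columns of $B_j$ are $g_{j1}$.

The first step is a short-time expansion. Start the full and the frozen system at a point $\mathbf x$. Let $p(\mathbf x,\xi)$ and $p^\circ(\mathbf x,\xi)$ be their respective densities for the scaled increment $(x_1(h)-x_1)/\sqrt h$, relative to the standard Gaussian measure. Let $\Theta$ denote any bound of the form

$$\Theta=C(1+|\mathbf x|+|\xi|)^C\exp\{C\sqrt h\,(|\mathbf x|^2+|\xi|^2)\}.$$

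We claim that, for small $h$,

$$p=1+\sqrt h\,F_1\!\cdot\xi+\frac h2\,\Gamma\!:\!(\xi\xi^T-I)+h^{3/2}R,\qquad |R|+\frac1p\le\Theta, \tag{4}$$

where $\Gamma=F_1F_1^T+\sum_j(\partial_jF_1)g_{j1}$ and $\partial_jF_1$ is the Jacobian with respect to $x_j$. The same holds for $p^\circ$, with a remainder $R^\circ$ and with

$$\Gamma^\circ=\Gamma-N,\qquad N=(\partial_2F_1)\,g_{21}.$$

To prove this, take a Wiener process $\beta$ whose first $m$ components are $\beta^1$, and solve

$$d\bar x_j=(F_j-g_{j1}F_1)(\bar{\mathbf x})\,ds+B_j(\bar{\mathbf x})\,d\beta,\qquad \bar{\mathbf x}(0)=\mathbf x.$$

Then $\bar x_1=x_1+\beta^1$. The coefficients are locally Lipschitz with linear growth, so Girsanov's theorem gives

$$p=E\big[e^\Lambda\,\big|\,\beta^1_h=\sqrt h\,\xi\big],\qquad \Lambda=\int_0^hF_1(\bar{\mathbf x})\cdot d\beta^1-\frac12\int_0^h|F_1(\bar{\mathbf x})|^2ds.$$

Under this conditioning, $d\beta^1$ is a Wiener increment plus $\alpha_s\,ds$. Here $\alpha_s=\xi/\sqrt h-b_s/(h-s)$, and $b$ is a Brownian bridge pinned to zero at both ends. In the conditional $L^q$ norm, $\|b_s/(h-s)\|_q\le C\sqrt{q/(h-s)}$, which is integrable in $s$. The Minkowski, Hölder and Burkholder inequalities then give, for adapted $K$, $s\le h$ and $q\ge2$,

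$$\Big\|\int_0^sK\,d\beta\Big\|_q\le C_q\sqrt h\,(1+|\xi|)\sup_{u\le h}\|K_u\|_{2q}. \tag{5}$$

The same bound on $b$, together with Gronwall's lemma and the boundedness of $B$, gives

$$\int_0^h|\alpha_s|\,ds\le\sqrt h\,W,\qquad \sup_{s\le h}|\bar{\mathbf x}(s)|\le CW,\qquad W=1+|\mathbf x|+|\xi|+\eta,$$

where $\eta\ge0$ has Gaussian tails uniformly in $\mathbf x,\xi,h$. Thus $\Lambda$ lies within $C\sqrt h\,W^2$ of a martingale $\mathcal M$ with $\langle\mathcal M\rangle\le ChW^2$. Since $Ee^{\pm q\mathcal M}\le(Ee^{2q^2\langle\mathcal M\rangle})^{1/2}$, we obtain $E[e^{q|\Lambda|}\mid\xi]\le\Theta$ for each $q$ and small $h$. By Jensen's inequality, $1/p\le\Theta$.

Now apply Itô's formula to $F_1(\bar{\mathbf x})$ and estimate the remainders with (5). With all coefficients evaluated at $\mathbf x$,

$$\Lambda=\sqrt h\,F_1\!\cdot\xi+\int_0^h\sum_j\big(\partial_jF_1\,B_j\,\beta_s\big)\cdot d\beta^1_s-\frac h2|F_1|^2+\text{error}. \tag{6}$$

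The error is at most $h^{3/2}\Theta$ in each $L^q$. The conditional mean of $\int_0^h\beta_c\,d\beta_a$ is $\frac h2(\xi_a\xi_c-\delta_{ac})$ for components $a,c\le m$, and it is zero for $a\le m<c$. Inserting (6) into $e^\Lambda=1+\Lambda+\Lambda^2/2+O(|\Lambda|^3e^{|\Lambda|})$ and taking the conditional mean gives (4). Freezing sets $F_2$ and $B_2$ to zero, which removes the term $j=2$. This proves the claim.

Next we bring in the ensemble. Let $\mu$ be the law of $X$, and $\kappa_x$ the law of $(Y,Z)$ given $X=x$. Let $\xi$ now be a standard Gaussian vector independent of $(X,Y,Z)$, and put

$$V=X+\sqrt h\,\xi,\qquad \hat\xi=E[\xi\mid V]=-\sqrt h\,\nabla\log\pi_h(V).$$

Here $\pi_h=\mu*\varphi_h$ is the density of $V$, and $\varphi_h$ is the Gaussian kernel of covariance $hI$. Let $(\tilde X,\tilde Y,\tilde Z,\tilde\xi)$ be a copy of $(X,Y,Z,\xi)$ that shares the same $V$ and is conditionally independent of it given $V$. Then $X-\tilde X=\sqrt h(\tilde\xi-\xi)$. Given $(X,\xi,\tilde X,\tilde\xi)$, the pairs $(Y,Z)$ and $(\tilde Y,\tilde Z)$ are independent, with laws $\kappa_X$ and $\kappa_{\tilde X}$.

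For random variables, the symbols $O$ and $o$ will refer to every $L^q$ norm as $h\to0$. By (A3), $\Theta=O(1)$ when it is evaluated at any mixture of the two copies.

In place of smoothness we use the following fact. Let $\psi(x,y)$ be measurable in $x$ and continuous in $y$. Suppose $|\psi|\le G_0(x)(1+|y|)^C$, where $G_0(X)$ has all moments. Then

$$\psi(\tilde X,Y)-\psi(X,Y)=o(1). \tag{7}$$

Indeed, fix a closed ball of values of $y$. By Lusin's theorem, $x\mapsto\psi(x,\cdot)$ is uniformly continuous, in the supremum norm on that ball, on a compact set of $\mu$-measure arbitrarily close to one. Both $X$ and $\tilde X$ have law $\mu$, and $X-\tilde X=O(\sqrt h)$. So (7) holds in probability, and the moment bounds upgrade it to every $L^q$.

The geometry of $\mu$ will enter through the matrix

$$D_h(x)=E\big[\operatorname{Cov}(\xi\mid V)\,\big|\,X=x\big]=h^{-1}E\big[\operatorname{Cov}(X\mid V)\,\big|\,X=x\big]. \tag{8}$$

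It satisfies $D_h(X)=O(1)$. For $m=1$ its mean is the normalized estimation error whose limit Wu and Verdú [11] call the MMSE dimension.

Let $G(X)$ be a matrix with all moments. By (7), it differs by $o(1)$ from $E[G(X)\mid V]$. Also $\hat\xi\hat\xi^T=E[\xi\xi^T\mid V]-\operatorname{Cov}(\xi\mid V)$, and $\xi$ is independent of $X$. Therefore

$$E[\xi^TG(X)\hat\xi]=E[\hat\xi^TG(X)\hat\xi]+o(1)=E\operatorname{tr}\big[G(X)\,(I-D_h(X))\big]+o(1). \tag{9}$$

We can now evaluate (2). Write $p,p^\circ$ for the values at $(X,Y,Z,\xi)$, and set

$$u=E[p\mid V],\qquad U=E\big[p^\circ(\tilde X,Y,\tilde Z,\tilde\xi)\,\big|\,X,Y,Z,\xi\big].$$

The density of $x_1(h)$ at $V$ is $\pi_h(V)u$, and $\rho^h_{1\backslash2}(V;Y)=\pi_h(V)U$. Hence

$$hT^h=E\big[(p^\circ-p)\log\pi_h(V)\big]-E[u\log u]+E[p^\circ\log U]. \tag{10}$$

All three terms are finite for small $h$, because $\log\pi_h$ grows at most quadratically, and $1/u$ and $1/U$ are $O(1)$ by (4) and Jensen's inequality. Two conditional drifts will appear:

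$$\bar F(x)=E[F_1\mid X=x],\qquad f(x,y)=E[F_1(x,y,Z)\mid X=x].$$

The second is the mean drift of the receiver when the source is set to $y$ from outside.

In the first term of (10), $\log\pi_h(V)$ need not stay bounded as $h\to0$. However, $R^\circ-R$ has mean zero given $(X,Y,Z)$, so in its contribution we may subtract $E[\log\pi_h(V)\mid X]$. The gradient of $\log\pi_h(V)$ with respect to $\xi$ is $-\hat\xi$. The Gaussian Poincaré inequality thus gives

$$E\operatorname{Var}\big(\log\pi_h(V)\mid X\big)\le E|\hat\xi|^2\le m,$$

whatever $\mu$ may be. The remainders therefore contribute $O(h^{3/2})$. One Gaussian integration by parts in the main term yields

$$E\big[(p^\circ-p)\log\pi_h(V)\big]=\frac h2E[\xi^TN\hat\xi]+O(h^{3/2}). \tag{11}$$

For the second term, (4) and (7) give $u-1=\sqrt h\,\{\bar F(X)\cdot\hat\xi+o(1)\}$. Since $Eu=1$, Taylor's formula gives

$$E[u\log u]=\frac h2E\big(\bar F(X)\cdot\hat\xi\big)^2+o(h). \tag{12}$$

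For the third term we find likewise $U-1=\sqrt h\,\{f(X,Y)\cdot\hat\xi+o(1)\}$, and $p^\circ-1=\sqrt h\,F_1\!\cdot\xi+O(h)$. Writing $f=f(X,Y)$, we obtain

$$E[p^\circ\log U]=E[U-1]+hE\big[(F_1\!\cdot\xi)(f\cdot\hat\xi)\big]-\frac h2E(f\cdot\hat\xi)^2+o(h). \tag{13}$$

It remains to find $E[U-1]$. With $\gamma(x,y)=E[\Gamma^\circ(x,y,Z)\mid X=x]$, expansion (4) gives

$$E[U-1]=\sqrt h\,E[f(\tilde X,Y)\cdot\tilde\xi]+\frac h2E\big[\gamma(\tilde X,Y)\!:\!(\tilde\xi\tilde\xi^T-I)\big]+O(h^{3/2}).$$

In the middle term, use (7) to replace $\gamma(\tilde X,Y)$ by $\gamma(X,Y)$. Average over $Y$, and use (7) again to replace $X$ by $\tilde X$. As $\tilde\xi$ is independent of $\tilde X$, that term is $o(h)$. So $E[U-1]=hL_h+o(h)$, where

$$L_h=\frac{E[f(\tilde X,Y)\cdot\tilde\xi]}{\sqrt h}=-E\left[\frac{\nabla_v\!\cdot j_h(V,Y)}{\pi_h(V)}\right],\qquad j_h(v,y)=\int\varphi_h(v-x)f(x,y)\,\mu(dx). \tag{14}$$

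The second form follows by differentiating $\varphi_h$. It is the first term of (3), with the ensemble and its flux both mollified in $x_1$.

The other terms of (11)–(13), once averaged over $(Y,Z)$, are all of the type (9). Their matrices add up, apart from an antisymmetric part that does not contribute, to

$$S(x)=\tfrac12E\big[(F_1-\bar F)(F_1-\bar F)^T-(F_1-f)(F_1-f)^T+N\,\big|\,X=x\big]. \tag{15}$$

We have proved the main result.

> *Under (A1)–(A3), with $g_{11}=I$ and with no regularity assumption on the initial law,*
>
> $$\boxed{\;T^h=L_h+E\operatorname{tr}\big[S(X)\,(I-D_h(X))\big]+o(1).\;} \tag{16}$$

The first term simplifies when the other variables depend smoothly in law on the receiver. Call $\kappa$ *tempered* if $\int\phi(a,y,z)\,\kappa_x(dy,dz)$ is tempered in $(a,x)$ for every tempered $\phi$, where $a$ is a Euclidean parameter. This holds if $(Y,Z)$ is a tempered function of $X$ plus an independent vector. In particular it holds for every Gaussian law, degenerate or not. It can also be arranged whenever $X$ takes finitely many values, by interpolating the conditional laws. For tempered $\kappa$ put

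$$M(x,\tilde x)=E[f(\tilde x,Y)\mid X=x],\qquad J(x)=\partial_xM(x,\tilde x)\big|_{\tilde x=x}. \tag{17}$$

When smooth densities exist, $E\operatorname{tr}J=\int F_1\rho_{\backslash2}\cdot\nabla_1\rho_{2|1}\,d\mathbf x$, which is (3) integrated by parts.

Now $L_h=h^{-1/2}E[M(X,\tilde X)\cdot\tilde\xi]$, and Taylor's formula gives

$$M(X,\tilde X)=M(\tilde X,\tilde X)+\sqrt h\,J(V)(\tilde\xi-\xi)+O(h).$$

The first term is independent of $\tilde\xi$ and contributes nothing. For the second, $E[(\tilde\xi-\xi)\tilde\xi^T\mid V]=\operatorname{Cov}(\xi\mid V)$ and $J(V)=J(X)+O(\sqrt h)$. Moreover, every function to which we applied (7) is now tempered, so each $o(1)$ above becomes $O(\sqrt h)$. This gives the second form of the result.

> *If in addition $\kappa$ is tempered, then*
>
> $$\boxed{\;T^h=E\operatorname{tr}\big[J\,D_h+S\,(I-D_h)\big]+O(\sqrt h),\;} \tag{18}$$
>
> *with all matrices evaluated at $X$. For given $F,B,\kappa$, the error depends on $\mu$ only through the bound in (A3).*

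Several properties follow. The first is the principle of nil causality of [2,3], now free of any smoothness.

> *If $F_1$ does not depend on $x_2$, then $T_{2\to1}=0$ for every initial law satisfying (A3).*

In this case $f=\bar F$ and $N=0$, so $S=0$. Also $L_h=h^{-1/2}E[\bar F(\tilde X)\cdot\tilde\xi]=0$. The claim follows from (16).

The second property identifies the weight $D_h$. Say that $\mu$ has a $k$-dimensional tangent plane at $x$ if $r^{-k}\mu(x+r\,\cdot)$ converges vaguely, as $r\to0$, to a positive multiple of the volume on a $k$-plane. For $k=0$ the limit is a point mass. Such planes exist $\mu$-almost everywhere for any mixture of atoms, densities on $C^1$ submanifolds, and densities on $\mathbb R^m$ [12].

> *Suppose that $\mu$ has tangent planes almost everywhere, with orthogonal projections $P(x)$. Then $D_h(X)=P(X)+o(1)$. For tempered $\kappa$ the flow exists and equals*
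>
> $$T_{2\to1}=E\operatorname{tr}\big[J\,P+S\,(I-P)\big]. \tag{19}$$

To see this, note that $\operatorname{Cov}(\xi\mid V=x+\sqrt h\,\zeta)$ is the covariance of the probability measure proportional to $e^{-|\zeta-a|^2/2}\mu(x+\sqrt h\,da)$. Write $\mathcal B(x,r)$ for a ball. At a point with a tangent plane, $\mu(\mathcal B(x,r))\le C_xr^k$ for all $r$, which controls the tails. The measure therefore converges, with its second moments, to a Gaussian on the plane with covariance $P(x)$. Hence $\operatorname{Cov}(\xi\mid V)\to P(X)$ almost surely. The convergence holds in every $L^q$ because this matrix is $O(1)$.

If $X$ has a density, however rough, then $P=I$ and (19) is the classical value $E\operatorname{tr}J$. Formula (16) also recovers (3) for any compactly supported $C^1$ joint density, whether or not $\kappa$ is tempered. In that case $j_h$ is the mollification of the $C^1$ function $j=\int F_1\rho_{\backslash2}\,dx_3$. On the support of $Y$, $\nabla\!\cdot j_h$ tends uniformly to $\nabla\!\cdot j$ and has an integrable majorant in $v$. Where the density of $X$ is positive, the density of $Y$ given $V=v$ tends to $\rho_{2|1}$ in $L^1$. Elsewhere $\nabla\!\cdot j=0$, since a nonnegative $C^1$ function has zero gradient at its zeros. Dominated convergence in (14) then gives (3).

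At the other extreme, let $X$ take finitely many values, so that $P=0$ and $T_{2\to1}=E\operatorname{tr}S$. Schreiber's transfer entropy over one step is the conditional mutual information $I(x_1(h);Y\mid X)$. It equals $E[p_2\log(p_2/p_1)]$, where $p_2=E[p\mid X,Y,\xi]$ and $p_1=E[p\mid X,\xi]$. Expanding with (4), as in (12), gives its familiar rate $\mathcal T=\frac12E|\hat F-\bar F|^2$, where $\hat F=E[F_1\mid X,Y]$. Pythagoras' theorem in (15) now gives

$$E\operatorname{tr}S=\mathcal T-\tfrac12E|\hat F-f|^2+\tfrac12E\operatorname{tr}N. \tag{20}$$

The second term corrects for confounding by $x_3$: it compares observing the source with setting it. It vanishes when $x_3$ is absent. The third term comes from noise shared by source and receiver.

> *If $x_3$ is absent and $g_{12}=0$, then the information flow of an ensemble with a sharply known receiver equals its transfer entropy rate.*

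Fractal laws need not have tangent planes, but they often have a local dimension

$$d(x)=\lim_{r\to0}\frac{\log\mu(\mathcal B(x,r))}{\log r}.$$

For such laws $T^h$ need not converge. For the Cantor distribution, for instance, $ED_h$ oscillates periodically in $\log h$ [11]. We therefore average over scales, with a small fixed $h_0$:

$$\langle T\rangle=\lim_{\varepsilon\to0}\frac1{\log(h_0/\varepsilon)}\int_\varepsilon^{h_0}T^h\,\frac{dh}h .$$

This equals $T_{2\to1}$ whenever the latter exists.

> *Let $m=1$, let $\kappa$ be tempered, and let $d$ exist $\mu$-almost everywhere. Then*
>
> $$\langle T\rangle=E\big[d\,J+(1-d)\,S\big]. \tag{21}$$

The proof is a localized form of the known relation between estimation error, entropy and dimension [11,13,14]. Set

$$\ell_h=-\log\int e^{-|V-x|^2/2h}\,\mu(dx)\ \ge0.$$

Differentiating at fixed $(X,\xi)$ gives $h\,\partial_h\ell_h=-\frac12E[(\tilde\xi-\xi)\tilde\xi\mid X,\xi]$. For the tempered function $G=J-S$, the argument that led to (18) gives

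$$h\frac d{dh}E[G(X)\ell_h]=-\tfrac12E[G(X)D_h(X)]+O(\sqrt h).$$

By (18), it suffices to show that $2\ell_h/\log(1/h)\to d(X)$ in $L^2$. With $\lambda=\log(1/h)$,

$$e^{-(1+|\xi|)^2/2}\,\mu\big(\mathcal B(X,\sqrt h)\big)\le e^{-\ell_h}\le\mu\big(\mathcal B(X,\sqrt h(|\xi|+\lambda))\big)+e^{-\lambda^2/2},$$

which gives almost sure convergence. Next, cover $[-e^{s/2},e^{s/2}]$ by intervals shorter than $r\le\frac12$. For $s\ge0$ this shows that

$$\Pr\{\mu(\mathcal B(X,r))<e^{-s}\}\le\Pr\{|X|>e^{s/2}\}+Cr^{-1}e^{-s/2}.$$

Hence $\ell_h/\log(1/h)=O(1)$, and (21) follows.

For $m=1$ we may also let $g_{11}$ be a function of $x_1$, provided it is bounded away from zero and has a bounded derivative. Pass to the variable $\theta(x_1)$ with $\theta'=g_{11}^{-1/2}$; the new system satisfies (A1)–(A3). This changes $hT^h$ by the difference between the means of $\log\theta'$ in the full and frozen systems. That difference is $O(h^{3/2})$, because $\log\theta'$ is Lipschitz and $p-p^\circ$ is $O(h)$ with conditional mean zero. The substitution preserves $J$ and $d$, and it divides $S$ by $g_{11}$. For the two-dimensional systems of [2] with such noise, (21) therefore reads

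$$\boxed{\;\langle T\rangle=E\left[d(X)\,J(X)+\big(1-d(X)\big)\,\frac{\operatorname{Var}(F_1\mid X)+E[g_{12}\,\partial_2F_1\mid X]}{2g_{11}(X)}\right].\;} \tag{22}$$

The next property marks the exact range of the classical formula.

> *Fix $\mu$. The equality $T_{2\to1}=E\operatorname{tr}J$ holds for all systems and all tempered $\kappa$ satisfying (A1)–(A3) with $g_{11}=I$ if and only if $E\operatorname{tr}D_h\to m$.*

Indeed, $m-E\operatorname{tr}D_h=E|\hat\xi|^2$. If this tends to zero, then (9) shows that $E\operatorname{tr}[(S-J)(I-D_h)]\to0$, and (18) gives the equality. Conversely, take $F_1=x_2$, with $x_2$ constant in time, standard Gaussian, and independent of $X$. Then $J=0$ and $S=I/2$, so $T^h=\frac12E|\hat\xi|^2+O(\sqrt h)$.

For $m=1$, the laws that fail this test also show why the source must not modulate the noise.

> *Let $dx_1=b(x_2)\,dw$, where $x_2$ is constant in time and independent of $X$, and $b(x_2)^2$ equals $1$ or $2$ with equal probability. Then, for a universal $c>0$,*
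>
> $$T^h\ge\frac ch\,(1-ED_{3h})^6. \tag{23}$$

Here freezing changes nothing, so $hT^h=I(x_1(h);Y)$. By Pinsker's inequality this is at least $\frac18\|\pi_h-\pi_{2h}\|_1^2$. The function $h\pi_{3h}''$ is obtained from $\pi_h-\pi_{2h}$ by the Fourier multiplier $-\omega^2e^{-\omega^2}/(1-e^{-\omega^2/2})$, where $\omega$ is $\sqrt h$ times the wave number. This is a Schwartz function, so $h\|\pi_{3h}''\|_1\le C\|\pi_h-\pi_{2h}\|_1$. Landau's inequality $\|\pi'\|_1^2\le4\|\pi\|_1\|\pi''\|_1$ then gives, at lag $3h$,

$$E|\hat\xi|=\sqrt{3h}\,\|\pi_{3h}'\|_1\le C(hT^h)^{1/4}.$$

Finally, $1-ED_{3h}=E\hat\xi^2\le(E|\hat\xi|)^{2/3}(E\xi^4)^{1/3}$, which proves (23). Thus $T^h$ is unbounded whenever $ED_h$ does not tend to one, although (3) would formally give zero.

References [6,7] use a variant of (2), in which the frozen density is evaluated at the unfrozen state $(x_1(h),x_2(h))$. Our derivation covers it too. The first term of (10) disappears. In the third, $p^\circ$ becomes $e^\Lambda=1+\sqrt h\,F_1\!\cdot\xi+O(h)$, and $Y$ inside $U$ becomes $\bar x_2(h)=Y+B_2\beta_h+O(h)$. Since (4) holds pointwise, we may expand its explicit terms in this argument. The components of $\beta_h$ other than $\beta^1_h$ average out, and (13) gains $hE[\hat\xi^T(\partial_yf)g_{21}\xi]+o(h)$. Hence (16) and (18) hold with $N$ replaced by $2(\partial_yf)g_{21}$. The two conventions agree when $g_{12}=0$, and also when $X$ has a density.

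As an application, consider a linear system with two blocks, $d\mathbf x=A\mathbf x\,dt+B\,dw$, with $g_{11}=I$. Take a Gaussian ensemble whose covariance block $C_{11}$ may be singular. Let $C_{11}^+$ be its pseudoinverse, $P$ the projection onto its range, and $C_{2|1}=C_{22}-C_{21}C_{11}^+C_{12}$. Then $D_h=C_{11}(C_{11}+hI)^{-1}$, and (19) becomes

$$T_{2\to1}=\operatorname{tr}\big(A_{12}C_{21}C_{11}^+\big)+\tfrac12\operatorname{tr}\big[(I-P)\,A_{12}\big(C_{2|1}A_{12}^T+g_{21}\big)\big]. \tag{24}$$

For invertible $C_{11}$ this is the trace formula of [6,7]. For a rank-deficient ensemble, replacing the inverse by the pseudoinverse is not enough. At finite lag, (18) shows that a principal direction passes from one regime to the other when its variance is comparable to $h$.

One case can be checked by hand. Take scalar blocks, with $a=a_{12}$ the only nonzero entry of $A$. Then $H_{1\backslash2}=\frac12\log[2\pi e(c_{11}+h)]$, and computing the variance of $x_1(h)$ gives exactly

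$$T^h=\frac1{2h}\log\left[1+\frac{2ac_{12}h+(a^2c_{22}+ag_{12})h^2+a^2g_{22}h^3/3}{c_{11}+h}\right].$$

The limit is $ac_{12}/c_{11}$ if $c_{11}>0$, and $(a^2c_{22}+ag_{12})/2$ if $c_{11}=0$. Both agree with (24).

Finally, take the first example of [2], where $a_{11}=a_{22}=-0.5$, $a_{12}=0.1$, $a_{21}=0$ and all $g_{ij}=2$. Let $x_2$ be initially Gaussian with variance $9$ and independent of $x_1$. Then $J=0$, and (22) gives

$$\langle T\rangle=0.0725\,(1-Ed).$$

The initial flow is zero if $x_1$ has a density, and it is $0.0725$ if $x_1$ is known exactly. For the Cantor distribution its scale average is $0.0725\,(1-\log2/\log3)\approx0.027$. The reverse flow vanishes in every case, by nil causality. So the rule of [3] that a nonzero linear flow requires correlation does not extend to singular ensembles.

Neither obvious regularization of (3) finds the value $0.0725$. Blurring the sharp initial value of $x_1$ independently gives zero. Running the system for a time $t$ and then letting $t\to0$ gives $a_{12}c_{12}(t)/c_{11}(t)\to0.145$, twice the correct value.

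To summarize, we have expanded the Liang–Kleeman flow for arbitrary ensembles with Gaussian tails, under nondegenerate additive noise on the receiver. For a smooth conditional law, Liang's formula accounts for the directions along which the ensemble is spread, and a corrected transfer entropy accounts for those in which it is sharp. Because the noise creates a density at every later time, the new term matters when an ensemble is prepared or observed, and at finite lags when it is nearly singular. Two questions remain open. We have not found the limit of $L_h$ when $\mu$ is singular and the conditional law is also rough, and we have not identified the weight matrix for fractal receivers with $m>1$.

---

[1] X. S. Liang and R. Kleeman, Phys. Rev. Lett. **95**, 244101 (2005).

[2] X. S. Liang, *Information flow within stochastic dynamical systems*, arXiv:0710.0913; Phys. Rev. E **78**, 031113 (2008).

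[3] X. S. Liang, *Information flow and causality as rigorous notions ab initio*, Phys. Rev. E **94**, 052201 (2016).

[4] X. S. Liang, *The causal interaction between complex subsystems*, Entropy **24**, 3 (2022).

[5] C. A. Pires, D. Docquier and S. Vannitsem, *A general theory to estimate information transfer in nonlinear systems*, Physica D **458**, 133988 (2024).

[6] K. Huang, X. S. Liang and A. Navarra, *Koopman estimation of Liang-Kleeman information flow for nonlinear stochastic systems*, arXiv:2612.24083.

[7] K. Huang and X. S. Liang, *Information flow within infinite-dimensional systems*, arXiv:2612.25895.

[8] T. Schreiber, Phys. Rev. Lett. **85**, 461 (2000).

[9] C. Cafaro, S. A. Ali and A. Giffin, *Thermodynamic aspects of information transfer in complex dynamical systems*, arXiv:1602.01693.

[10] D. A. Smirnov, *Generative formalism of causality quantifiers for processes*, Phys. Rev. E **105**, 034209 (2022).

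[11] Y. Wu and S. Verdú, *MMSE dimension*, IEEE Trans. Inf. Theory **57**, 4857 (2011).

[12] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford, 2000), Chap. 2 (tangent planes of rectifiable measures and the Besicovitch differentiation theorem).

[13] D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005).

[14] A. Guionnet and D. Shlyakhtenko, *On classical analogues of free entropy dimension*, arXiv:math/0701465.
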